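\documentclass[amsmath,amssymb,prd,onecolumn,nofootinbib]{revtex4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}{\mathbb{E}}

\begin{document}

\title{The Casimir force of a self-interacting quantum spring in the $(D+1)$-dimensional spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir energy of the quantum spring, a scalar field with a helix boundary condition, is known for free fields and at low order in a self-coupling. We treat arbitrary coupling, with a lattice cutoff. For a general potential and any set of helix conditions we obtain an exact formula for the energy as a sum over images of a propagator in a random source. For the $\phi^4$ field we then bound the energy and the force. When the physical mass vanishes and $D\geq4$, the force lies between two negative multiples of $a(a^2+h^2)^{-(D+3)/2}$, so the free-field law holds up to constants at every coupling. The same exponent holds for $D=3$. For $D=2$ the force is at least this strong on an unbounded sequence of lengths. When the physical mass is positive, the range of the force is exactly its inverse. Our bounds also give the sign conjectured by Luo and Wang for the Casimir energy on oblique tori, for any scaling limit of this field.
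\end{abstract}

\maketitle

\section{Introduction}

Casimir showed that conducting plates change the energy of the vacuum by a measurable amount \cite{Casimir}. An identification of points of space does the same. Feng and Li \cite{FL} considered the helix condition
\begin{equation}\label{helix}
\phi(t,x^1+a,x^2,x^T)=\phi(t,x^1,x^2+h,x^T)
\end{equation}
and called the system a quantum spring, because its force obeys Hooke's law at small pitch. Zhai, Li and Feng \cite{ZLF} solved the free field in every dimension. With $d=D+1$ and $L=\sqrt{a^2+h^2}$, their energy densities for mass zero and mass $\mu$, measured from that of open space, are
\begin{equation}\label{free}
E_0=-\frac{\Gamma(d/2)\zeta(d)}{\pi^{d/2}L^{d}},\qquad
E_\mu=-2\Big(\frac{\mu}{2\pi L}\Big)^{d/2}\sum_{n\geq1}n^{-d/2}K_{d/2}(n\mu L).
\end{equation}
Later work added a second identification, which gives the helix torus \cite{torus}, finite temperature \cite{thermal}, and the full stress tensor \cite{stress}. A self-interaction has been included through loop corrections \cite{loop}.

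Less is known at finite coupling. Modular invariance fixes the sign of the energy on rectangular tori \cite{Belin}. On oblique tori such as the helix torus, strict negativity for every nontrivial unitary bosonic conformal theory is Conjecture 1 of Luo and Wang \cite{LW}. The law $E\sim-L^{-d}$ for an interacting massless field is a prediction of finite-size scaling \cite{FdG}. It is supported by solvable models, the $\epsilon$ expansion and simulations \cite{DD}, but we know of no proof for the one-component $\phi^4$ field with $d\geq3$.

In this paper we remove the assumption of a free or weakly coupled field. The exact formula (\ref{exact}) extends Eq.~(\ref{free}) to a general potential. The power law of the massless spring is given in Eqs.~(\ref{D4})--(\ref{D2}) and (\ref{forcelaw}), and the range of the massive spring in Eq.~(\ref{range}).

Our main tool is Eldan's stochastic localization \cite{Eldan}. We combine it with the correlation inequality of Ding, Song and Sun \cite{DSS}, as Bauerschmidt and Dagallier did with the related Polchinski flow to prove log-Sobolev inequalities \cite{BD}. Two earlier results are close to ours. Ruozzi \cite{Ruozzi} compared the partition functions of a graph and of its covers, and the sign that follows from our formula is his inequality. Liu, Panis and Slade \cite{LPS} bounded the Ising two-point function on a torus by a sum over images. The exact formula and the bounds on the size of the energy are, to our knowledge, new.

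\section{Topology of the spacetime and the regularized field}\label{sec:top}

We work on the Euclidean lattice $\Z^d$, $d\geq3$, with unit vectors $e_0,\dots,e_D$. We write $|x|$ for the maximum norm and $|x|_1$ for the $\ell^1$ norm. A topology is specified by a subgroup $\Lambda\subset\Z^d$ and the condition $\phi_{x+v}=\phi_x$ for $v\in\Lambda$. The helix (\ref{helix}) has the single generator $ae_1-he_2$, and a helix torus has two spatial generators. The action is
\begin{equation}\label{action}
S=\sum_{x\in\Z^d/\Lambda}\Big[\frac12\sum_{i=0}^{D}(\phi_{x+e_i}-\phi_x)^2+V(\phi_x)\Big],
\end{equation}
where $V\in C^2$ and $\liminf_{|\phi|\to\infty}V''>0$. The potential need not be even or convex.

If $\Z^d/\Lambda$ is finite, let $f(\Lambda)=-|\Z^d/\Lambda|^{-1}\ln\int e^{-S}d\phi$. Otherwise let $f(\Lambda)$ be the limit of $f(\Lambda+n\Z^d)$ along $n=j!$. To see that this is well defined, use $\langle\phi_x\,\partial S/\partial\phi_x\rangle=1$ at a site where $\langle\phi_x^2\rangle$ is largest. It gives $\langle\phi_xV'(\phi_x)\rangle\leq1$ there, and hence a bound on all second moments that is uniform in the volume and survives any weakening of bonds. Cutting a bond therefore changes the logarithm of the partition function by a bounded amount. By the usual decomposition into blocks, the limit exists and is unchanged by Dirichlet conditions in the noncompact directions. The Casimir energy density is
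\begin{equation}
E(\Lambda)=f(\Lambda)-f(\{0\}).
\end{equation}

For the bounds we take $V=\frac12\mu^2\phi^2+\lambda\phi^4$ with any $\lambda>0$ and real $\mu^2$. Let $G_\beta(x)$ be the two-point function on $\Z^d$, defined as a limit of Dirichlet boxes, when the hopping terms $-\phi_x\phi_{x+e_i}$ in $S$ are multiplied by $\beta$. Put $g_\beta(r)=G_\beta(re_1)$, $G=G_1$ and $g=g_1$. Let $\beta_c$ be the point at which $\sum_xG_\beta(x)$ diverges. The field is \emph{massive} if $\beta_c>1$, and \emph{massless} if $\mu^2$ is tuned so that $\beta_c=1$.

We shall use the following known facts. A semicolon denotes a covariance. Positive constants $c,C$ may depend on the couplings, while $c_d,C_d$ depend only on $d$.
\begin{enumerate}
\item[(a)] For a ferromagnetic $\phi^4$ field on a finite graph, with site-dependent masses and any real linear source,
\begin{equation}\label{dss}
0\leq\langle\phi_x;\phi_y\rangle_{\rm source}\leq\langle\phi_x\phi_y\rangle_{\rm no\ source}.
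\end{equation}
This is the FKG inequality together with Corollary 1.3 of \cite{DSS}; see \cite{BD} for the $\phi^4$ form. By Griffiths' inequality, the right side grows when hoppings are raised, masses are lowered or sites are added.
\item[(b)] The Messager--Miracle-Sol\'e inequalities say that $g_\beta$ decreases and that $g_\beta(|x|_1)\leq G_\beta(x)\leq g_\beta(|x|)$ \cite{ADC}.
\item[(c)] For $\beta<\beta_c$, the Simon--Lieb inequality \cite{SL} implies that the two-point function on $\Z^d/n\Z^d$ decays exponentially, uniformly in large $n$, and converges to $G_\beta$.
\item[(d)] For the massless field, Simon's bound and the infrared bound give $cr^{1-d}\leq g(r)\leq Cr^{2-d}$. Duminil-Copin and Panis \cite{DP} improved the lower bound to $cr^{2-d}$ for $d\geq5$ and to $c/(r^2\ln r)$ for $d=4$, $r\geq2$. Their near-critical estimates (Secs.~1.1 and 1.2 of \cite{DP}) also give
\begin{equation}\label{nearcrit}
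G_\beta(x)\leq C|x|^{2-d}\exp[-c(1-\beta)^\nu|x|],\qquad \beta\leq1,\ x\neq0,
\end{equation}
with $\nu=1/2$ for $d\geq5$ and with any fixed $\nu>1/2$ for $d=4$.
\end{enumerate}

\section{Self-interacting scalar field}

\subsection{The exact Casimir energy}

Here $V$ is general. Let $\Lambda'\subset\Lambda$ both have finite index in $\Z^d$. Then $\Z^d/\Lambda'$ covers $\Z^d/\Lambda$ with $N=|\Lambda/\Lambda'|$ sheets. For a bond $b=(x,i)$ put $\psi_b=\phi_x+\phi_{x+e_i}$. For $0\leq s\leq1$ and a real source $\eta$ on the bonds of $\Z^d/\Lambda$, define
\begin{equation}\label{Z}
Z(\eta,s)=\int d\phi\,\exp\Big[-S+\sum_b\Big(\eta_b\psi_b-\frac s2\psi_b^2\Big)\Big].
\end{equation}
Let $Z'(\eta,s)$ be the same integral on $\Z^d/\Lambda'$, with $\eta$ extended periodically. Primes will mark averages on this cover. Set
\begin{equation}
\Delta(\eta,s)=\ln Z-\frac1N\ln Z'.
\end{equation}

The hopping in Eq.~(\ref{Z}) is $1-s$. At $s=1$ both integrals factorize over sites, and $Z'$ contains each factor of $Z$ exactly $N$ times. Thus
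\begin{equation}\label{ends}
\Delta(\eta,1)=0,\qquad \Delta(0,0)=-|\Z^d/\Lambda|\,[E(\Lambda)-E(\Lambda')].
\end{equation}

The measure on the cover is invariant under translation by each $v\in\Lambda/\Lambda'$. With $\nabla$ the gradient in $\eta$, differentiation gives $\nabla_b\Delta=\langle\psi_b\rangle-\langle\psi_b\rangle'$ and
\begin{align}
\Big(\partial_s+\frac12\nabla^2\Big)\ln Z&=-\frac12\sum_b\langle\psi_b\rangle^2,\\
\Big(\partial_s+\frac12\nabla^2\Big)\frac{\ln Z'}{N}&=-\frac12\sum_b\big(\langle\psi_b\rangle'\big)^2+\frac12W,
\qquad W=\sum_b\sum_{0\neq v\in\Lambda/\Lambda'}\langle\psi_b;\psi_{b+v}\rangle'.
\end{align}
Here $b$ runs over the bonds of $\Z^d/\Lambda$. On subtracting, the difference of squares becomes a drift term:
\begin{equation}\label{pde}
\Big(\partial_s+\theta\cdot\nabla+\frac12\nabla^2\Big)\Delta=-\frac12W,
\qquad \theta_b=\frac{\langle\psi_b\rangle+\langle\psi_b\rangle'}{2}.
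\end{equation}
We therefore let the source diffuse,
\begin{equation}\label{sde}
d\eta_b=\theta_b(\eta,s)\,ds+dB_b,\qquad\eta(0)=0,
\end{equation}
where the $B_b$ are independent standard Brownian motions.

Our assumption makes $V$ the sum of a strongly convex function and a bounded one. By the Brascamp--Lieb inequality, all covariances on the two finite lattices are then bounded uniformly in $\eta$ and $s$. So $\theta$ is globally Lipschitz in $\eta$, and $\nabla\Delta$ grows at most linearly. It follows that Eq.~(\ref{sde}) has a unique solution, that its law is translation invariant, and that $\int\nabla\Delta\cdot dB$ is a martingale.

It\^o's formula with Eqs.~(\ref{ends}) and (\ref{pde}) gives $\Delta(0,0)=\frac12\int_0^1\av W\,ds$, where $\av$ is the average over the source. The final expression is
\begin{equation}\label{exact}
\boxed{\;E(\Lambda)-E(\Lambda')=-\frac12\sum_{0\neq v\in\Lambda/\Lambda'}\ \sum_{i=0}^{D}\int_0^1ds\;
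\av\big\langle\phi_0+\phi_{e_i}\,;\,\phi_v+\phi_{v+e_i}\big\rangle'_{\eta(s),s}\;}
\end{equation}
For an arbitrary $\Lambda$, the energy $E(\Lambda)$ is the limit of this expression for the pair $n\Z^d\subset\Lambda+n\Z^d$.

For a free field the covariance does not depend on $\eta$. With $\hat k^2=\sum_i(2-2\cos k_i)$, the $s$ integral in momentum space is
\begin{equation}
\int_0^1\frac{(4d-\hat k^2)\,ds}{\hat k^2+\mu^2+s(4d-\hat k^2)}=\ln\frac{4d+\mu^2}{\hat k^2+\mu^2}.
\end{equation}
Hence $E=\frac12\sum_{0\neq v\in\Lambda}\int\frac{d^dk}{(2\pi)^d}e^{ikv}\ln(\hat k^2+\mu^2)$. For one helix, the continuum limit of this sum is Eq.~(\ref{free}).

For every $V$ the hopping $1-s$ is nonnegative, so each term under the integral in Eq.~(\ref{exact}) is nonnegative by the FKG inequality. Taking limits, we have
\begin{equation}\label{mono}
E(\Lambda)\leq E(\Lambda')\leq0\qquad\text{for all subgroups }\Lambda'\subset\Lambda.
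\end{equation}
This is Ruozzi's inequality \cite{Ruozzi} in the present setting. An extra helix condition can only lower the energy.

\subsection{Upper bound on the magnitude}

From now on $V$ is quartic, and we begin with a massive field. By (a), the covariances in Eq.~(\ref{exact}) are bounded by the two-point function on $\Z^d/n\Z^d$ with hopping $\beta=1-s$, no source and no extra mass. By (c), we may let $n=j!\to\infty$ under the sum and the integral. Using (b), we obtain
\begin{equation}\label{upper}
0\leq-E(\Lambda)\leq2d\sum_{0\neq v\in\Lambda}\int_0^1g_\beta(|v|-1)\,d\beta .
\end{equation}

The same bound holds for a massless field. Lower its hopping to $\beta_0<1$. After a rescaling of $\phi$ this is a massive theory of the form (\ref{action}), for which Eq.~(\ref{upper}) holds with the integral taken over $[0,\beta_0]$. The bound on second moments makes $f(\Lambda)$ continuous in $\beta_0$, and we let $\beta_0\to1$.

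Equation (\ref{upper}) involves only the propagator of open space. It holds for every orientation of the helix conditions.

\subsection{Lower bound on the magnitude}

For the lower bound we orient the cutoff so that a lattice axis lies along the helix vector. Then $\Lambda=\Z Le_1$, where $L=\sqrt{a^2+h^2}$ is an integer. We write $E(L)$ for the energy and put $\Phi(L)=-LE(L)$.

Restrict the other $D$ coordinates to a cube $Q$, with $\phi=0$ outside. The transfer operator $T$ in the $x^1$ direction is positive semidefinite and of trace class, and its kernel is positive. Let $t_0$ be its largest eigenvalue and $\Omega>0$ the normalized eigenfunction. Then
\begin{equation}\label{trace}
\Phi(L)=\lim_{Q\uparrow\Z^D}\frac1{|Q|}\ln{\rm Tr}\,(T/t_0)^L .
\end{equation}
In particular, $\Phi$ is nonnegative, nonincreasing and convex.

Now consider the field on $\Z\times Q$. The joint density of the layers $\xi,\xi'$ at $x^1=0$ and $x^1=\ell$, divided by the product of their marginal densities, is $q=T^\ell(\xi,\xi')/[t_0^\ell\,\Omega(\xi)\Omega(\xi')]$. By Jensen's inequality their mutual information satisfies
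\begin{equation}\label{info}
I_\ell=\langle\ln q\rangle\leq\ln\langle q\rangle=\ln{\rm Tr}\,(T/t_0)^{2\ell}.
\end{equation}
By the Markov property, $I_\ell$ is also the mutual information between the half-spaces $x^1\leq0$ and $x^1\geq\ell$. We bound it from below by measuring the first half-space weakly.

Choose a finite set $R$ in $x^1\leq0$, and observe $X_x(u)=u\phi_x+B_x(u)$ for $x\in R$. The $B_x$ are standard Brownian motions, independent of each other and of $\phi$. Conditioning on $X(u)$ multiplies the measure by $\exp\sum_{x\in R}(X_x\phi_x-u\phi_x^2/2)$. Write $\langle\cdot\rangle_u$ for the conditional average and $\av$ for the average over the observations. Then
\begin{gather}
0\leq\langle\phi_x;\phi_y\rangle_u\leq G(x-y),\label{p1}\\
\frac{d}{du}\av\langle\phi_x;\phi_y\rangle_u=-\sum_{z\in R}\av\big[\langle\phi_x;\phi_z\rangle_u\langle\phi_z;\phi_y\rangle_u\big],\label{p2}\\
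\sum_{x,z\in R}\av\langle\phi_x;\phi_z\rangle_u\leq\frac{|R|}{u}.\label{p3}
\end{gather}
The first line is (a), passed to the limit of long cylinders. The second follows from the filtering equation $d\langle\phi_x\rangle_u=\sum_{z\in R}\langle\phi_x;\phi_z\rangle_u\,d\tilde B_z$, in which $\tilde B$ is again a standard Brownian motion \cite{Eldan}. The left side of the third line is the least mean square error in estimating $\sum_R\phi_x$, and the estimator $\sum_RX_x/u$ has error $|R|/u$.

For each $x\in R$ let $Y_x$ be a linear combination of finitely many fields in $x^1\geq\ell$, and let $Y$ be the collection of all $Y_x$. The identity of Guo, Shamai and Verd\'u \cite{GSV} states that
\[
\frac{d}{du}I(X(u);\phi_R)=\frac12\sum_{x\in R}\av\langle\phi_x;\phi_x\rangle_u .
\]
Apply it with and without conditioning on $Y$. Since $I(X;Y)=I(X;\phi_R)-I(X;\phi_R|Y)$, subtraction gives
\begin{equation}
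\frac{d}{du}I(X(u);Y)=\frac12\sum_{x\in R}\av\,\delta_x^2,\qquad
\delta_x=\av[\phi_x|X(u),Y]-\av[\phi_x|X(u)].
\end{equation}
Now $\av[\delta_xY_x]=\av\langle\phi_x;Y_x\rangle_u$, and $I(X(u);Y)\leq I_\ell$ by data processing. The Cauchy--Schwarz inequality yields, for any $u_0>0$,
\begin{equation}\label{lower}
I_\ell\geq\frac{|R|}{2\max_x\langle Y_x^2\rangle}\int_0^{u_0}\sigma(u)^2du,
\qquad\sigma(u)=\frac1{|R|}\sum_{x\in R}\av\langle\phi_x;Y_x\rangle_u .
\end{equation}
Equations (\ref{trace}), (\ref{info}) and (\ref{lower}) bound $\Phi(2\ell)$ from below. It remains to choose $R$, $Y$ and $u_0$.

\section{Massless scalar field}

\subsection{Casimir energy in the massless case}

Inserting Eq.~(\ref{nearcrit}) into Eq.~(\ref{upper}), we get for $D\geq3$
\begin{equation}\label{critupper}
-E(\Lambda)\leq C\sum_{0\neq v\in\Lambda}|v|^{2-d-1/\nu}.
\end{equation}
For $D\geq4$ the exponent is $-d$. Thus, for any set of spatial helix conditions, $|E|$ is at most a fixed multiple of its free massless value.

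For the lower bound we need scales on which $g$ varies regularly, an idea used by Aizenman and Duminil-Copin \cite{ADC}. Given $A\geq1$, call an integer $n\geq d+2$ \emph{$A$-regular} if $G(0)\leq n^dg(n)$ and
\begin{equation}\label{regular}
g(r)\leq A\,g(n)\max\{(n/r)^{d-1/2},(n/r)^{1/2}\}\qquad\text{for all }r\geq1.
\end{equation}
We shall show that at such a scale
\begin{equation}\label{key}
\Phi(2\ell)\geq c_d\,A^{-(2d+3)}\,\ell^{\,1-d},\qquad\ell=\lfloor n/(d+2)\rfloor .
\end{equation}

Take $R=\{-\ell<x^1\leq0\}\times Q$. Let $Y_x$ be the average of $\phi$ over the cube $x+2\ell e_1+\{0,\dots,\ell-1\}^d$, which lies in $x^1>\ell$. Every point $y$ of this cube has $|y-x|_1\leq n$. By (b),
\begin{equation}\label{signal}
\liminf_{Q\uparrow\Z^D}\sigma(0)\geq g(n).
\end{equation}

Put $M=Ag(n)$ and let $K\geq2$. Regularity and (b) give
\begin{equation}\label{sums}
\sum_{|z|\leq Kn}G(z)\leq C_dK^dn^dM,\qquad\langle Y_x^2\rangle\leq C_dM .
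\end{equation}
For every $z\in R$, Eq.~(\ref{p1}) gives $\langle\phi_z;Y_x\rangle_u\leq g(\ell)\leq C_dM$. If also $|z-x|>Kn$, then $z$ is at distance at least $Kn/2$ from the cube, and $\langle\phi_z;Y_x\rangle_u\leq C_dMK^{-1/2}$.

Split the sum in Eq.~(\ref{p2}) at $|z-x|=Kn$. We use Eqs.~(\ref{p1}) and (\ref{sums}) for the near part and Eq.~(\ref{p3}) for the far part. All terms are nonnegative, so
\begin{equation}
0\leq-\sigma'(u)\leq C_dM\Big(K^dn^dM+\frac{K^{-1/2}}{u}\Big).
\end{equation}
It is Eq.~(\ref{p3}) that controls the far part, although $G$ is not summable.

Set $w=un^dM$ and $K=w^{-2/(2d+1)}$, which is at least $2$ for small $w$. Then $-\sigma'(u)\leq C_dMw^{1/(2d+1)}/u$, and integration gives
\begin{equation}
\sigma(0)-\sigma(u)\leq C_dM\,w^{1/(2d+1)}.
\end{equation}
Choose $w_0=c_dA^{-(2d+1)}$ with $c_d$ small, and put $u_0=w_0/(n^dM)$. By Eq.~(\ref{signal}), $\sigma(u)\geq M/(2A)$ for $u\leq u_0$ and large $Q$. Since $|R|=\ell|Q|$, Eq.~(\ref{lower}) gives
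\begin{equation}
\Phi(2\ell)\geq\frac{\ell}{2C_dM}\cdot\frac{w_0}{n^dM}\cdot\frac{M^2}{4A^2}.
\end{equation}
The size $M$ of the propagator cancels, and Eq.~(\ref{key}) follows.

We next find regular scales. By (d), the condition $G(0)\leq n^dg(n)$ holds for all large $n$. Also by (d), every large $n$ is $A$-regular with $A=C$ when $d\geq5$, and with $A=C\ln n$ when $d=4$.

In every dimension $d\geq3$ there are infinitely many $1$-regular scales. Indeed, (d) gives $r^{d-1/2}g(r)\to\infty$ and $r^{1/2}g(r)\to0$. Choose an arbitrarily large $n_0$ at which $r^{d-1/2}g(r)$ exceeds all its earlier values. Let $n$ maximize $r^{1/2}g(r)$ over $r\geq n_0$. Then Eq.~(\ref{regular}) holds with $A=1$ for $r\geq n_0$. For $r<n_0$ it follows from
\[
r^{d-1/2}g(r)\leq n_0^{d-1/2}g(n_0)\leq n^{d-1/2}g(n).
\]

For $D\geq3$ and a given large $L$, take $\ell=\lceil L/2\rceil$ and $n=(d+2)\ell$, and use $\Phi(L)\geq\Phi(2\ell)$. Combining Eqs.~(\ref{critupper}) and (\ref{key}), we obtain for every $\lambda>0$
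\begin{align}
&\frac{c}{L^{D+1}}\leq-E(L)\leq\frac{C}{L^{D+1}}&&\text{for all }L,&&D\geq4,\label{D4}\\
&-E(L)=L^{-4+o(1)}&&\text{as }L\to\infty,&&D=3,\label{D3}\\
&-E(L)\geq\frac{c_d}{L^{D+1}}&&\text{for infinitely many }L,&&D\geq2.\label{D2}
\end{align}
Since $\Phi$ is nonincreasing, Eq.~(\ref{D2}) shows that $E(L)<0$ for every $L$, which supplies the small values of $L$ in Eq.~(\ref{D4}). The constant in Eq.~(\ref{D2}) does not depend on the coupling.

Now consider a helix torus $\Lambda$ generated by $Le_1$ and any second spatial vector $v$. By Eq.~(\ref{mono}), $E(\Lambda)\leq E(L)$. Along the lengths in Eq.~(\ref{D2}) we therefore have
\begin{equation}\label{LWbound}
L^{D+1}E(\Lambda)\leq-c_d\qquad\text{uniformly in }v.
\end{equation}
Every shape of a two-torus is obtained by letting $L\to\infty$ with $v/L$ convergent. Whenever $L^{D+1}E(\Lambda)$ has a limit, that limit is strictly negative. This is the sign conjectured in \cite{LW}. For $D=2$ it proves the conjecture for the three-dimensional Ising conformal theory, provided its torus energy is the scaling limit of that of the critical $\phi^4$ field.

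\subsection{The Casimir force in the massless case}

As in \cite{ZLF}, the force is $F_a=-\partial E/\partial a=-(a/L)\,dE/dL$. With the cutoff we replace the derivative by a difference:
\begin{equation}
F_a=-\frac aL\,[E(L+1)-E(L)]
=-\frac aL\Big[\frac{\Phi(L)}{L(L+1)}+\frac{\Phi(L)-\Phi(L+1)}{L+1}\Big].
\end{equation}
The force $F_h$ has $h$ in place of the prefactor $a$. Since $\Phi$ is nonnegative, nonincreasing and convex, we have $0\leq\Phi(L)-\Phi(L+1)\leq2\Phi(\lfloor L/2\rfloor)/L$ for $L\geq2$. Hence
\begin{equation}\label{force}
\frac{a\,\Phi(L)}{L^2(L+1)}\leq-F_a\leq\frac{3a\,\Phi(\lfloor L/2\rfloor)}{L^2(L+1)} .
\end{equation}
So the force is strictly attractive for $a>0$ in every dimension. For $D\geq4$, Eq.~(\ref{D4}) gives the final expression
\begin{equation}\label{forcelaw}
\boxed{\;\frac{c\,a}{(a^2+h^2)^{(D+3)/2}}\leq-F_a\leq\frac{C\,a}{(a^2+h^2)^{(D+3)/2}}\;}
\end{equation}
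Up to constant factors, the force follows Hooke's law for $a\ll h$ and reaches its largest magnitude, of order $h^{-(D+2)}$, at $a$ of order $h$. For $D=3$ we obtain $-F_a=aL^{-6+o(1)}$. For $D=2$ the lower bound in Eq.~(\ref{forcelaw}) holds for infinitely many $L$.

\section{Massive scalar field}

For a massive field the susceptibility $\chi=\sum_xG(x)$ is finite, and the physical mass
\begin{equation}
m=-\lim_{r\to\infty}\frac1r\ln g(r)
\end{equation}
is positive and finite. The bare $\mu^2$ may be negative.

In Eq.~(\ref{lower}) take $R=\{x^1=0\}\times Q$ and $Y_x=\phi_{x+\ell e_1}$. Then $\sigma(0)\to g(\ell)$ as $Q\uparrow\Z^D$, and $\langle Y_x^2\rangle\leq G(0)$. Equations (\ref{p1}) and (\ref{p2}), with (b), give $-\sigma'(u)\leq\chi g(\ell)$. We may therefore take $u_0=1/(2\chi)$. For the opposite bound we use $g_\beta\leq g$ in Eq.~(\ref{upper}). The result is
\begin{equation}\label{massive}
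\frac{g(\lceil L/2\rceil)^2}{16\,\chi\,G(0)\,L}\leq-E(L)\leq4d\sum_{n\geq1}g(nL-1).
\end{equation}

Both sides are $e^{-mL+o(L)}$. For the force, the left inequality in Eq.~(\ref{force}) still holds, and $E(L+1)\leq0$ gives $-F_a\leq-aE(L)/L$. Thus the force is strictly attractive, and
\begin{equation}\label{range}
\lim_{L\to\infty}\frac1L\ln|E(L)|=\lim_{L\to\infty}\frac1L\ln\frac{|F_a|}{a}=-m .
\end{equation}
The exponential decay of the Bessel functions in Eq.~(\ref{free}) persists at every coupling, with the physical mass in place of $\mu$.

\section{Conclusion}

We have studied the quantum spring of a self-interacting scalar field without expanding in the coupling. The results are as follows.
\begin{itemize}
\item For a general potential and any set of helix conditions, the Casimir energy is given exactly by the image sum (\ref{exact}), which contains the free result (\ref{free}).
\item For the massless $\phi^4$ field the force is attractive. It obeys the free power law up to constants for $D\geq4$ and has the free exponent for $D=3$. For $D=2$ it is at least of the free order on infinitely many scales.
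\item The Casimir energy of this field on a helix torus of any shape is strictly negative in any scaling limit.
\item For the massive $\phi^4$ field the force is attractive, and its range is the inverse of the physical mass.
\end{itemize}

All of this is proved with a lattice cutoff, and the lower bounds use a lattice axis along one helix vector. We have not proved that the scaling limit exists, nor computed its amplitude. For $D=2$, an upper bound of order $L^{-3}$ remains open. It would follow from a bound on the covariance in Eq.~(\ref{exact}) that keeps the screening by the random source, which Eq.~(\ref{dss}) discards.

\end{document}
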